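\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Chiellini's condition, isochronous Li\'enard equations and inversion of the period function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Li\'enard equations with continuous coefficients that satisfy Chiellini's condition $(g/f)'=sf$ and have an isochronous center. The Kukles equation, previously stated to be the only one, is the member $s=2/9$ of a family. For every real $s$ there is, up to scaling, exactly one such equation with odd coefficients. We give it in closed form and obtain all the others from it by a shear. The center of the odd equation fills the plane exactly when $s>1/4$. Uniqueness of the Kukles equation does hold for polynomial coefficients. The classification rests on a formula that recovers the width of the potential well from the period function. This formula is valid for every nondegenerate analytic Li\'enard center, and it reduces to Abel's classical formula when there is no damping.
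\end{abstract}

{\bf Mathematics Classification (2020):} 34C25, 34A05, 34A55, 45E10

\section{Introduction}

The Li\'enard equation
\begin{equation}\label{L}
\ddot x+f(x)\dot x+g(x)=0
\end{equation}
is a basic model of oscillation with position-dependent damping. Two exceptional properties that it may have are integrability by quadratures and isochronicity, which means that all small oscillations have the same period. Throughout, $F$ and $G$ are the primitives of $f$ and $g$ that vanish at $0$.

The best known integrability condition is Chiellini's \cite{Chi}, $(g/f)'=sf$ with $s$ constant. As in \cite{GG}, we use it in the integrated form
\begin{equation}\label{CC}
g=(\beta+sF)f .
\end{equation}
It yields exact solutions \cite{HLM}, a linearization by a change of time \cite{KS}, Lagrangians and Hamiltonians \cite{GG}, and integrable metrics \cite{DN}. For the wider integrability problem with polynomial coefficients see \cite{Dem}.

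Isochronicity has been studied separately. Sabatini \cite{Sab} showed that for analytic $f,g$ with $g$ odd, $f(0)=0$ and $g'(0)=1$, the origin is an isochronous center if and only if $f$ is odd and
\begin{equation}\label{Sab}
g(x)=x+\frac1{x^3}\Big(\int_0^x yf(y)\,dy\Big)^2 .
\end{equation}
Christopher and Devlin \cite{CD} extended this local criterion to analytic equations without symmetry. Amel'kin \cite{Am} proved that real polynomial isochronous equations are always odd.

Ghose Choudhury and Guha \cite{GG} asked when the two properties occur together. They stated that this happens only for the Kukles, or modified Emden, equation $\ddot x+kx\dot x+x+k^2x^3/9=0$ of \cite{CSL}, which is also the example treated in the later work \cite{BGGG}. Their argument assumes that $f$ is a monomial, and the statement is false without some such assumption. For example, the function
\begin{equation}\label{ex0}
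f(x)=g(x)=x+\frac{(1-x\cot x)^2}{x},\qquad |x|<\pi,
\end{equation}
satisfies (\ref{CC}) with $s=0$. It also satisfies (\ref{Sab}), because $\int_0^xyf(y)\,dy=x-x^2\cot x$.

When $f=0$, isochronicity is a special case of a solved inverse problem. Abel's integral equation recovers the width of a potential well from its period function \cite[\S12]{LL}, and a constant period leads to the isochronous potentials \cite{Ur}. We know of no corresponding inversion formula for (\ref{L}).

\bigskip
{\bf Result and organization}\, We prove such a formula, for an arbitrary period function and on the whole period annulus (Theorem \ref{inv}). We then use it to list all isochronous equations that satisfy (\ref{CC}) (Theorem \ref{class}). Each real $s$ gives one odd equation, with an elementary parametrization. Its solutions are all periodic if and only if $s>1/4$. Its coefficients are algebraic if and only if $\sqrt{1-4s}$ is a rational number other than $0$ and $1$. Finally, the uniqueness claimed in \cite{GG} holds for polynomial $f$, but already fails for rational $f$.

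In the analytic case the criteria of \cite{Sab,CD} reduce the local problem to a singular integro-differential equation for $f$. They do not supply its solution or the global behavior, and our proofs do not use them.

Section 2 contains the inversion formula and Section 3 the classification. Section 4 treats global periodicity and algebraic and polynomial coefficients. In Section 5 we map the odd equations to the harmonic oscillator and solve them.

\section{The period function of a Li\'enard center and its inversion}

Let $f,g$ be continuous on an open interval $I\ni0$, with $xg(x)>0$ for $x\ne0$, as is necessary near a center. After shrinking $I$ we may assume that $G$ tends to the same value $u_1\in(0,\infty]$ at both ends. For $0<u<u_1$ let $x_-(u)<0<x_+(u)$ be the solutions of $G(x)=u$, and call
$$W(u)=x_+(u)-x_-(u)$$
the {\em width}. We assume that
\begin{equation}\label{Ch}
F=\Psi(G),\qquad \Psi\ \hbox{real analytic on }[0,u_1),
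\end{equation}
and we put $\psi=\Psi'$, so that $f=g\,\psi(G)$.

Every analytic center with $g'(0)>0$ satisfies (\ref{Ch}). Indeed, by Cherkas's theorem \cite{Che,Chr}, the origin of such an equation is a center if and only if $F=\Psi(G)$ near $0$ with $\Psi$ analytic. The analytic functions $F(x_\pm(u))$ then agree on $(0,u_1)$ and continue $\Psi$.

\subsection{The period as an Abel integral}

Put $u=G(x)$, $v=\dot x$ and $d\tau=g\,dt$. On either side of $x=0$, equation (\ref{L}) becomes the analytic system
\begin{equation}\label{sys}
\frac{du}{d\tau}=v,\qquad \frac{dv}{d\tau}=-1-\psi(u)v,
\end{equation}
whose orbits solve the Abel equation
\begin{equation}\label{Abel}
\frac{dv}{du}=-\psi(u)-\frac1v .
\end{equation}

Consider the solution of (\ref{sys}) that passes through $(c,0)$ at $\tau=0$, where $0<c<u_1$. Since $dv/d\tau=-1$ at every zero of $v$, there is only one such zero, and $u$ decreases as $|\tau|$ grows. Since $v+\Psi(u)=\Psi(c)-\tau$, the orbit reaches $u=0$ in both directions. It therefore consists of two graphs $v_-(u,c)<0<v_+(u,c)$ over $0\le u<c$, joined at $(c,0)$. Their preimage in the $(x,\dot x)$ plane is a closed orbit of (\ref{L}) with turning points $x_\pm(c)$. Its period $\oint dx/v$ is
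\begin{equation}\label{T}
T(c)=\int_0^c\kappa(u,c)W'(u)\,du,\qquad \kappa=\frac1{v_+}-\frac1{v_-}>0 .
\end{equation}

Near the turning point, $u=c-\tau^2/2+O(\tau^3)$. Hence there is an analytic parameter $r$ in which
$$u=c-r^2/2,\qquad v=V(r,c)=r+O(r^2),$$
with $V$ analytic in both variables. Thus $v_\pm=V(\pm\sqrt{2(c-u)},c)$, and $r\kappa$ is an even analytic function of $r$. It follows that
\begin{equation}\label{k}
\kappa(u,c)=\frac{k(u,c)}{\sqrt{c-u}},\qquad k\ \hbox{analytic on }0\le u\le c<u_1,\qquad k(c,c)=\sqrt2 .
\end{equation}
If $f,g$ are analytic and $g'(0)>0$, then $\sqrt u\,W'(u)$ is analytic on $[0,u_1)$. The substitution $u=c\mu$ in (\ref{T}) shows that $T$ is then analytic on $[0,u_1)$ as well.

\subsection{Continuation beyond the turning point}

For $c\ge0$ and $u$ slightly larger than $c$, put
$$\zeta(u,c)=V\big(i\sqrt{2(u-c)},c\big),\qquad Z(u,c)=\im\zeta(u,c).$$
The function $\zeta$ solves (\ref{Abel}). It is the only solution with positive imaginary part that tends to $0$ as $u\downarrow c$. Indeed, (\ref{sys}) has a holomorphic first integral near the regular point $(c,0)$, so any such solution lies on the complexified orbit through that point.

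The imaginary part of (\ref{Abel}) reads
\begin{equation}\label{Z}
Z_u=Z/|\zeta|^2>0 .
\end{equation}
So $\zeta$ stays away from $0$, and $|\zeta_u|\le|\psi|+1/Z$. Hence $\zeta$ extends to all of $c\le u<u_1$, and it is continuous in $(u,c)$. Also $ZZ_u\le1$, which gives $Z\le\sqrt{2(u-c)}$.

The next proof uses the argument of $v-\zeta$. This generalizes the polar angle used by Sabatini \cite{Sab}.

\begin{lem}\label{key}
For $0\le c_0<c<u_1$,
$$\int_{c_0}^c\kappa(u,c)\,Z_u(u,c_0)\,du=\pi .$$
\end{lem}

{\bf Proof}: Write $\zeta=\zeta(u,c_0)$, and let $v$ be either of $v_\pm(u,c)$. Both functions solve (\ref{Abel}), so
$$\frac{d}{du}\log(v-\zeta)=\frac1{v\zeta},\qquad\hbox{and hence}\qquad \frac d{du}\arg(v-\zeta)=-\frac{Z_u}{v}.$$
Here $v-\zeta$ lies in the lower half-plane, and we take its argument in $(-\pi,0)$. The integrand of the lemma is therefore the derivative of $\arg(v_--\zeta)-\arg(v_+-\zeta)$. This difference tends to $-\pi$ as $u\downarrow c_0$, where $\zeta\to0$. It tends to $0$ as $u\uparrow c$, where $v_\pm\to0$. $\Box$

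\begin{thm}\label{inv}
Under assumption (\ref{Ch}), the function $\Psi$ and the period function determine the width. Moreover, a locally absolutely continuous function $T$ on $[0,u_1)$ is the period function if and only if
\begin{equation}\label{W}
\pi W(u)=T(0)\,Z(u,0)+\int_0^uZ(u,c)\,T'(c)\,dc,\qquad 0<u<u_1 .
\end{equation}
In particular, (\ref{W}) holds for every nondegenerate analytic Li\'enard center.
\end{thm}

{\bf Proof}: We first show that the transform (\ref{T}) is injective, by the usual reduction of a generalized Abel equation \cite{GV}. Suppose that $w$ is locally integrable on $[0,u_1)$ and that $\int_0^c\kappa w\,du=0$ for all $c$. Multiply by $(z-c)^{-1/2}$ and integrate over $0<c<z$. This gives $\int_0^zM(u,z)w(u)\,du=0$, where
$$M(u,z)=\int_0^1\frac{k(u,u+\mu(z-u))}{\sqrt{\mu(1-\mu)}}\,d\mu .$$
By (\ref{k}), $M$ is smooth and $M(z,z)=\pi\sqrt2$. Put $\Omega(z)=\int_0^zw$. Integration by parts gives $\pi\sqrt2\,\Omega(z)=\int_0^zM_u\,\Omega\,du$, and Gronwall's inequality gives $\Omega=0$. This proves the first assertion.

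Given $T$, now define
$$\pi w(u)=T(0)Z_u(u,0)+\int_0^uZ_u(u,c_0)T'(c_0)\,dc_0 .$$
The kernels $Z_u$ and $\kappa$ are positive and $Z$ is locally bounded. Together with Lemma \ref{key}, this justifies the following two uses of Fubini's theorem. First, $w$ is locally integrable and $\pi\int_0^uw$ is the right side of (\ref{W}). Second,
$$\int_0^c\kappa(u,c)w(u)\,du=T(0)+\int_0^cT'(c_0)\,dc_0=T(c).$$
By (\ref{T}) and injectivity, $T$ is the period function exactly when $W'=w$ almost everywhere. This is (\ref{W}). $\Box$

\medskip
For $f=0$ we have $Z=\sqrt{2(u-c)}$. An integration by parts then turns (\ref{W}) into the classical formula $\pi W(u)=\int_0^uT(c)\,dc/\sqrt{2(u-c)}$.

\section{Isochronous equations satisfying Chiellini's condition}

Suppose that (\ref{CC}) holds and that the origin is an isochronous center. We claim that $\beta\ne0$. First, $f(0)=0$, since otherwise $\dot x^2/2+G$ would be strictly monotone along small orbits. If $\beta=0$, then $g=o(x)$. So for any $\eta>0$ we have $|f|\le\eta$ and $|g|\le\eta^2|x|$ near $0$. The polar angle of $(\eta x,\dot x)$ then turns with speed at most $3\eta/2$, and small orbits have period at least $4\pi/(3\eta)$. As $\eta$ is arbitrary, this contradicts isochronicity.

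If the period is $2\pi/\omega$, the scaling $x=\beta\tilde x/\omega$, $t=\tilde t/\omega$ preserves $s$, and it makes $\beta=1$ and the period $2\pi$. From now on we therefore consider
\begin{equation}\label{N}
\ddot x+f(x)\big(\dot x+K(x)\big)=0,\qquad K=1+sF .
\end{equation}
Since $g=Kf$ vanishes only at $0$, we have $K>0$ on $I$. Also $G=F+sF^2/2$, so $K^2=1+2sG$. Thus (\ref{Ch}) holds with
$$\psi(u)=(1+2su)^{-1/2},\qquad u_1\le u_* ,$$
where $u_*=\infty$ for $s\ge0$ and $u_*=-1/(2s)$ for $s<0$. By Theorem \ref{inv}, all the closed orbits over $I$ have period $2\pi$ if and only if $W(u)=2Z(u,0)$. It remains to compute $Z(u,0)$.

\subsection{Construction of an explicit family}

Put
$$\delta=\sqrt{1-4s},\qquad a=\frac{1+\delta}2,\qquad b=\frac{1-\delta}2,\qquad S_\lambda(\theta)=\frac{\sin\lambda\theta}{\lambda},$$
with $S_0=\theta$, and with $\delta\ge0$ when $\delta$ is real. Then $a+b=1$ and $ab=s$. Define
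$$S=S_\delta,\qquad C=\cos\delta\theta,\qquad N=S_aS_b=\frac{C-\cos\theta}{2s},\qquad P=\frac{S-\sin\theta}{2s}.$$
At $s=0$ we take the limits $N=\theta\sin\theta$ and $P=\sin\theta-\theta\cos\theta$. For every real $s$ these are real entire functions, with $N=\theta^2+\cdots$ and $P=\theta^3/3+\cdots$. With primes denoting $d/d\theta$, they satisfy
\begin{equation}\label{id}
S'=C,\quad P'=N,\quad N'=2S-P,\quad s(N^2+P^2)=CN+SP-S^2 .
\end{equation}
The last identity follows from $(C-2sN)^2+(S-2sP)^2=1=C^2+(1-4s)S^2$, and by continuity when $s=0$.

Both $S$ and $N$ are positive on $(0,\theta_s)$, where
$$\theta_s=\pi/\delta\quad(s<0),\qquad \theta_s=\pi/a\quad(0\le s\le\tfrac14),\qquad \theta_s=\infty\quad(s>\tfrac14).$$
For $|\theta|<\theta_s$ put
\begin{equation}\label{xi}
B=\frac PN,\qquad \xi=\theta\sqrt{\frac N{\theta^2}}\,\exp\Big(\frac12\int_0^\theta B\Big).
\end{equation}
From (\ref{id}) we obtain
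\begin{equation}\label{ode}
\xi'=\frac{\xi S}N>0,\qquad \xi''=s\,\xi(1+B^2),\qquad B'=1+B^2-\frac{2BS}N .
\end{equation}
So $\xi$ is an odd analytic diffeomorphism of $(-\theta_s,\theta_s)$ onto an interval $(-\ell_s,\ell_s)$, with $\xi'(0)=1$. On that interval we define the odd analytic functions
\begin{equation}\label{fs}
f_s(\xi)=\frac NS(1+B^2),\qquad g_s(\xi)=\xi(1+B^2),
\end{equation}
and we write $F_s,G_s$ for their primitives.

The integral in (\ref{xi}) is elementary. The function $S_a'S_b-S_aS_b'$ vanishes at $0$ and has derivative $-\delta N$, so it equals $-\delta P$. Combining this with $N'=2S-P$ gives
\begin{equation}\label{cot}
\frac SN-aB=\frac{S_a'}{S_a},\qquad \frac SN-bB=\frac{S_b'}{S_b}.
\end{equation}
Eliminating $B$ and integrating, we find for $\theta>0$ and $s\ne\frac14$
\begin{equation}\label{closed}
\xi=S_b^{\,a/\delta}\,S_a^{-b/\delta}.
\end{equation}
For $s>\frac14$ the powers use the branches that are continuous in $\theta$ and give $\xi\sim\theta$ at $0$. The limit at $s=\frac14$ is $\xi=2\sin\frac\theta2\,\exp\big(1-\frac\theta2\cot\frac\theta2\big)$.

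\begin{lem}\label{fam}
Put $K_s=1+sF_s$. Then $K_s=\xi'$ and $g_s=K_sf_s$. The function $G_s$ maps $[0,\ell_s)$ onto $[0,u_*)$, and $Z(G_s(\xi),0)=|\xi|$.

If $s>0$, then $\ell_s=\infty$. If $s\le0$, then $\ell_s$ is finite and $f_s\to\infty$ as $\xi\to\ell_s$.
\end{lem}

{\bf Proof}: By (\ref{ode}) and (\ref{fs}), $g_s=\xi'f_s$ and $d\xi'/d\xi=sf_s$. Hence $\xi'=K_s$. The last equation of (\ref{ode}) gives
\begin{equation}\label{B}
\xi\,\frac{dB}{d\xi}+2B=f_s .
\end{equation}
For $\xi>0$, regard $\zeta=\xi(i-B)$ as a function of $u=G_s(\xi)$. Then
$$\frac{d\zeta}{du}=\frac{i+B-f_s}{g_s}=-\frac1{K_s}+\frac{B+i}{\xi(1+B^2)}=-\psi(u)-\frac1\zeta .$$
This solution of (\ref{Abel}) tends to $0$ with $u$ and has imaginary part $\xi>0$. So it is $\zeta(u,0)$.

Now let $\theta\to\theta_s$. There are four cases.
\begin{itemize}
\item If $s<0$, then $S\to0$ while $N$ has a positive limit. So $\ell_s$ is finite, $f_s\to\infty$ and $K_s\to0$. The last fact means that $G_s\to u_*$.
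\item If $s=0$, then $\xi=\theta$ and $B=1/\xi-\cot\xi$. We obtain (\ref{ex0}), with $\ell_0=\pi$ and $G_0\to\infty$.
\item If $0<s\le\frac14$, then $S(\theta_s)>0=N(\theta_s)$. So the integral of $\xi'/\xi=S/N$ diverges, and $\xi\to\infty$.
\item If $s>\frac14$, then $\xi''\ge0$ on $(0,\infty)$, and again $\xi\to\infty$.
\end{itemize}
In the last two cases $G_s\ge\xi^2/2\to\infty$. $\Box$

\subsection{The classification}

Call $h$ a {\em shear} on $(-\ell,\ell)$ if it is even and continuous, $h(0)=0$, and away from $0$ it is $C^1$ with $|dh/d\xi|<1$. The map $\xi\mapsto\xi+h(\xi)$ is then increasing.

\begin{thm}\label{class}
Let $s\in\R$ and let $f$ be continuous on $I$. All the closed orbits of (\ref{N}) over $I$ have period $2\pi$ if and only if there is a shear $h$ on some $(-\ell,\ell)$, $\ell\le\ell_s$, such that $\xi+h(\xi)$ maps this interval onto $I$ and
\begin{equation}\label{shear}
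f\big(\xi+h(\xi)\big)=\frac{f_s(\xi)}{1+dh/d\xi},\qquad \xi\ne0 .
\end{equation}
Every shear for which the right side tends to $0$ with $\xi$ occurs. The function $f$ is analytic if and only if $h$ is. It is odd if and only if $h=0$, that is, $f=f_s$.
\end{thm}

{\bf Proof}: Suppose that the period is $2\pi$, so that $W=2Z(u,0)$. Define $h$ by
$$h(\pm Z(u,0))=\tfrac12\big(x_+(u)+x_-(u)\big).$$
Then $x_\pm=\pm Z+h(\pm Z)$. Since $x_+'>0>x_-'$ and $Z_u>0$, the function $h$ is a shear. By Lemma \ref{fam}, $G(\xi+h(\xi))=G_s(\xi)$. Hence $F(\xi+h(\xi))=F_s(\xi)$, and differentiation gives (\ref{shear}).

Conversely, (\ref{shear}) defines a continuous $f$ whenever its right side tends to $0$. Integrating it gives $F(\xi+h)=F_s(\xi)$, and so $G(\xi+h)=G_s(\xi)$. As $h$ is even, the width at the level $G_s(\xi)$ is $2|\xi|$. Thus $W=2Z(u,0)$.

The function $f$ is odd exactly when $x_-=-x_+$, that is, when $h=0$. If $h$ is analytic, then so is $f$. If $f$ is analytic, then $W\sim2\sqrt{2u}$ as $u\to0$ forces $g'(0)>0$. The relation $G(x)=G_s(\xi)$ then defines an analytic diffeomorphism $x(\xi)$, and $h=x-\xi$ is analytic. $\Box$

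\medskip
For $s=2/9$, formula (\ref{closed}) gives $\xi=3\tan(\theta/3)$. Then $K_s=1+\xi^2/9$ and $f_s=\xi$, which is the Kukles equation.

For $s=3/16$ it gives $\xi^2=48\sin^2\frac\theta4\big/\big(3-4\sin^2\frac\theta4\big)$, and so $K_s=(1+\xi^2/12)\sqrt{1+\xi^2/48}$. The resulting isochronous equation is defined on the whole line:
\begin{equation}\label{ex1}
\ddot x+\frac{x\,(1+x^2/36)}{\sqrt{1+x^2/48}}\,\dot x+x\Big(1+\frac{x^2}{12}\Big)\Big(1+\frac{x^2}{36}\Big)=0 .
\end{equation}
Applying the shear $h=\sqrt{48+\xi^2}-\sqrt{48}$ to (\ref{ex1}) gives $K=\frac12(z^3+z^{-3})$, where $z=1+x/\sqrt{48}>0$. This is an isochronous Chiellini equation with rational coefficients.

\section{Global periodicity and the place of the Kukles equation}

\subsection{The period annulus}

Along solutions of (\ref{N}) we have
\begin{equation}\label{lin}
\frac d{dt}(K+a\dot x)=-af\,(K+a\dot x),\qquad \frac d{dt}(K+b\dot x)=-bf\,(K+b\dot x).
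\end{equation}
In the time $d\sigma=f\,dt$ the equation becomes linear, as is well known \cite{KS}:
\begin{equation}\label{lin2}
F_\sigma=v,\qquad v_\sigma=-1-sF-v .
\end{equation}

\begin{thm}\label{glob}
Let $\ell=\ell_s$ in Theorem \ref{class}. The origin and the closed orbits fill the strip $I\times\R$ if $s>\frac14$. If $s\le\frac14$, they fill the region
$$\{x\in I,\quad K+a\dot x>0,\quad K+b\dot x>0\}.$$
An equation (\ref{N}) on $\R$ with all solutions periodic and of the same period exists if and only if $s>\frac14$. For such $s$ the odd equation has this property, and its damping is bounded:
$$f_s(x)\to\pm\frac2{\sqrt{4s-1}}\qquad\hbox{as }x\to\pm\infty .$$
\end{thm}

{\bf Proof}: Here $u_1=u_*$. By Section 2, a point other than the origin lies on a closed orbit exactly when its orbit under (\ref{lin2}), followed in the direction of increasing $F$, reaches $v=0$ with $K>0$.

If $s>\frac14$, then $v$ solves $v_{\sigma\sigma}+v_\sigma+sv=0$ and so oscillates. Also $K$ increases with $F$. Hence every point qualifies.

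Let $s\le\frac14$. The real quantities $K+av$ and $K+bv$ keep their signs by (\ref{lin}), and both equal $K>0$ at a turning point. So both are positive on closed orbits. Conversely, let their initial values $A_1,A_2$ be positive. Then
$$\delta v=A_1e^{-a\sigma}-A_2e^{-b\sigma}\quad(s<\tfrac14),\qquad v=(v_0-A_1\sigma)e^{-\sigma/2}\quad(s=\tfrac14).$$
In each case $v$ has exactly one zero. At that zero $K=A_1e^{-a\sigma}>0$ and $v_\sigma=-K<0$, so $F$ attains its maximum there.

For any equation (\ref{N}) with $s\le\frac14$, the solution with $x(0)=0$ and $\dot x(0)=-1/a$ satisfies $K+a\dot x\equiv0$. It is not periodic, since at a turning point we would have $K=\dot x=0$, which is an equilibrium.

Finally let $\delta=i\gamma$ with $\gamma>0$. As $\theta\to\infty$ we have $B\to1/\gamma$ and $N/S\to\gamma/(2s)$. Since $4s=1+\gamma^2$, formula (\ref{fs}) gives $f_s\to2/\gamma$. $\Box$

\subsection{Algebraic and polynomial coefficients}

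\begin{prop}\label{alg}
The functions $f_s$ and $g_s$ are both algebraic if and only if $\delta\in\mathbb Q\setminus\{0,1\}$.
\end{prop}

{\bf Proof}: For such $\delta$, the functions $\xi,S,N,P$ are algebraic in $e^{i\theta}$. Hence $f_s$ and $g_s$ are algebraic in $\xi$.

Conversely, suppose that $f_s$ and $g_s$ are algebraic. Then so are $S/N=g_s/(\xi f_s)$ and $B^2=g_s/\xi-1$. By (\ref{cot}), $S_a'/S_a$ and $S_b'/S_b$ are algebraic in $\xi$. If $s\ne0,\frac14$, it follows that $e^{2ia\theta}$ and $e^{2ib\theta}$ are algebraically dependent. So $a/b$ is rational, and hence so is $\delta=(a-b)/(a+b)$. If $s=0$, it follows that $\cot\theta$ is algebraic in $\xi=\theta$. If $s=\frac14$, then $S/N=\theta/(4\sin^2\frac\theta2)$, and it follows that $\cot\frac\theta2$ is algebraic in $\theta$. Both conclusions are false. $\Box$

\medskip
The next theorem is the correct form of the uniqueness statement in \cite{GG}. Its polynomial part could be reduced to odd $f$ by Amel'kin's theorem \cite{Am}, but we argue directly.

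\begin{thm}\label{poly}
Let $f$ be real analytic on $\R$, and let (\ref{N}) have an isochronous center of period $2\pi$. Then $s>0$, and (\ref{shear}) holds with $\ell=\infty$ and $I=\R$. If $f$ is a polynomial, then $s=2/9$ and $f(x)=x$.
\end{thm}

{\bf Proof}: Take the largest interval $I$ allowed in Section 2. We saw in the proof of Theorem \ref{class} that $g'(0)>0$. So $T$ is analytic, and it is constant on all of $[0,u_1)$. Theorem \ref{class} then gives
$$|h|\le|\xi|,\qquad |f(\xi+h)|\ge\tfrac12|f_s(\xi)|,\qquad |g(\xi+h)|\ge\tfrac12|g_s(\xi)| .$$
Suppose that $\ell<\infty$. Then $I$ is bounded, so $f$ is bounded on $I$, and Lemma \ref{fam} gives $\ell<\ell_s$. Also $g\ne0$ at both ends of $I$, so $I$ can be enlarged. This contradiction shows that $\ell=\infty$. Hence $s>0$ and $u_1=\infty$. Since $G$ is finite on $\R$, we have $I=\R$.

Now let $f$ be a polynomial. Then $K$ is a polynomial of even degree $m$ that tends to $+\infty$ at both ends. For large $K$ we have $x_\pm=\Phi(\pm K^{1/m})$, where $\Phi$ is a Laurent series with a simple pole at infinity. Therefore $\xi=(x_+-x_-)/2$ is algebraic in $K$, and
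\begin{equation}\label{even}
\xi K^{-1/m}\ \hbox{ is a power series in }K^{-2/m}\hbox{ with nonzero constant term.}
\end{equation}
It follows that $K_s$, $f_s$ and $g_s$ are algebraic in $\xi$. Proposition \ref{alg} then gives $0<s<\frac14$.

Put $\varepsilon=\pi/a-\theta$. At $\varepsilon=0$ the function $S_a$ has a simple zero, while $S$ and $S_b$ are positive. By (\ref{ode}) and (\ref{closed}),
$$K=S\,S_b^{\,b/\delta}S_a^{-a/\delta}.$$
Comparing growth rates with (\ref{even}) gives $a/b=m$. Hence $\varepsilon\sim{\rm const}\cdot K^{-(m-1)/m}$, and
$$\xi K^{-1/m}=S_b^{\,1/a}S^{-b/a}.$$
The right side is analytic at $\theta=\pi/a$, and its logarithmic derivative there is $2b\cot(\pi/m)$. If $m>2$, this is nonzero. The first nonconstant term of $\xi K^{-1/m}$ then has order $K^{-(m-1)/m}$, which contradicts (\ref{even}) because $m-1$ is odd.

So $m=2$ and $s=ab=2/9$. The function $f$ is linear and vanishes at $0$, so it is odd. Therefore $f=f_{2/9}=x$. $\Box$

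\section{Mapping to the harmonic oscillator and exact solution}

Let $f=f_s$, so that $x=\xi(\theta)$. Following Sabatini \cite{Sab}, put $y=\dot x+xB$. By (\ref{fs}) and (\ref{B}),
$$\dot x=y-xB,\qquad \dot y=-x-yB .$$
Writing $x=\rho\sin\varphi$ and $y=\rho\cos\varphi$, we get $\varphi=t-t_0$ and $\dot x=x(\cot\varphi-B)$.

Assume that $s\ne0,\frac14$. By (\ref{lin}),
$$A=\big[(K+b\dot x)^a\,(K+a\dot x)^{-b}\big]^{1/\delta}$$
is a first integral on the period annulus. It equals the value of $K$ at the turning points. For $s>\frac14$ we use principal powers of $K+a\dot x$ and $K+b\dot x$, which never meet $(-\infty,0]$, and we form $A$ from their logarithms. Since $c=(A^2-1)/(2s)$, the variables
$$q=\sqrt{2c}\,\sin\varphi,\qquad p=\sqrt{2c}\,\cos\varphi$$
are explicit coordinates on the annulus, and they satisfy $\dot q=p$, $\dot p=-q$.

\begin{prop}
For $s\ne0,\frac14$, each periodic solution of the odd equation has the form $x=\xi(\theta(t))$, where $\varphi=t-t_0$ and
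\begin{equation}\label{sol}
\Big(\frac{\sin(\varphi+b\theta)}{\sin\varphi}\Big)^{a}\Big(\frac{\sin(\varphi+a\theta)}{\sin\varphi}\Big)^{-b}=A^{\delta}.
\end{equation}
The powers are continuous along the orbit, and the quotients are extended by continuity to $\sin\varphi=0$.
\end{prop}

{\bf Proof}: Since $K=xS/N$, the identities (\ref{cot}) give
$$K+\lambda\dot x=\lambda x(\cot\lambda\theta+\cot\varphi)=\frac x{S_\lambda}\,\frac{\sin(\varphi+\lambda\theta)}{\sin\varphi},\qquad \lambda=a,b .$$
Substitute these expressions into $A^\delta$. The factor $(x/S_b)^a(x/S_a)^{-b}$ equals $1$ by (\ref{closed}), and what remains is (\ref{sol}). $\Box$

\medskip
For $s=2/9$, equation (\ref{sol}) reduces to $\sin\frac\theta3=E\sin(\varphi+\frac\theta3)$ with $E^2=1-1/A$. This gives the known solution $x=3E\sin\varphi/(1-E\cos\varphi)$ of \cite{CSL}.

\section{Concluding remarks}

Isochronicity places no restriction on the Chiellini constant. It determines the damping up to scaling and a shear, and the Kukles equation is singled out by being polynomial. In particular, the Hamiltonians of \cite{GG}, whose parameter satisfies $s=-\alpha(\alpha+1)$, have isochronous representatives for a continuum of values of $\alpha$, and not only for $-1/3$ and $-2/3$.

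The kernel in (\ref{W}) has a meaning in conformal mapping. The function $z=\zeta+\Psi(u)$ satisfies $z_u=-1/(z-\Psi(u))$, which is the reverse chordal Loewner equation driven by $\Psi$. Chiellini's condition corresponds to linear and square-root driving functions. Kager, Nienhuis and Kadanoff \cite{KNK} solved the Loewner equation for these, without reference to oscillators. Their trace for linear driving is, up to reflection and scale, the curve $\xi(i-B)$ for $s=0$. Their transition to spiral traces matches the threshold $s=1/4$ of Theorem \ref{glob}. Any other driving function for which $\zeta$ can be computed makes (\ref{W}) explicit for a further class of Li\'enard centers.

\begin{thebibliography}{99}
\bibitem{Am} V.V. Amel'kin, Positive solution of one conjecture in the theory of polynomial isochronous centers of Li\'enard systems, Differ. Uravn. 57 (2021), 147--152.
\bibitem{BGGG} B. Bagchi, A. Ghose-Choudhury, A. Ghosh and P. Guha, Generalized Li\'enard systems and isochronous connections, arXiv:2412.09100.
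\bibitem{CSL} V.K. Chandrasekar, M. Senthilvelan and M. Lakshmanan, Unusual Li\'enard-type nonlinear oscillator, Phys. Rev. E 72 (2005), 066203.
\bibitem{Che} L.A. Cherkas, On the conditions for a center for certain equations of the form $yy'=P(x)+Q(x)y+R(x)y^2$, Differ. Uravn. 8 (1972), 1435--1439.
\bibitem{Chi} A. Chiellini, Sull'integrazione dell'equazione differenziale $y'+Py^2+Qy^3=0$, Boll. Un. Mat. Ital. 10 (1931), 301--307.
\bibitem{Chr} C. Christopher, An algebraic approach to the classification of centers in polynomial Li\'enard systems, J. Math. Anal. Appl. 229 (1999), 319--329.
\bibitem{CD} C. Christopher and J. Devlin, On the classification of Li\'enard systems with amplitude-independent periods, J. Differential Equations 200 (2004), 1--17.
\bibitem{Dem} M.V. Demina, Integrability and solvability of polynomial Li\'enard differential systems, arXiv:2110.14306.
\bibitem{DN} M.V. Demina and V.G. Nechitailo, Jacobi last multipliers and metrisability of Li\'enard differential equations, arXiv:2610.29597.
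\bibitem{GG} A. Ghose Choudhury and P. Guha, Chiellini integrability condition, planar isochronous systems and Hamiltonian structures of Li\'enard equation, arXiv:1608.02319.
\bibitem{GV} R. Gorenflo and S. Vessella, Abel Integral Equations, Lecture Notes in Math. 1461, Springer, 1991.
\bibitem{HLM} T. Harko, F.S.N. Lobo and M.K. Mak, A class of exact solutions of the Li\'enard-type ordinary nonlinear differential equation, J. Engrg. Math. 89 (2014), 193--205.
\bibitem{KNK} W. Kager, B. Nienhuis and L.P. Kadanoff, Exact solutions for Loewner evolutions, J. Stat. Phys. 115 (2004), 805--822.
\bibitem{KS} N.A. Kudryashov and D.I. Sinelshchikov, On the criteria for integrability of the Li\'enard equation, arXiv:1608.01636.
\bibitem{LL} L.D. Landau and E.M. Lifshitz, Mechanics, 3rd ed., Pergamon, 1976.
\bibitem{Sab} M. Sabatini, On the period function of Li\'enard systems, J. Differential Equations 152 (1999), 467--487; corrigendum, ibid. 255 (2013), 759.
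\bibitem{Ur} M. Urabe, Potential forces which yield periodic motions of a fixed period, J. Math. Mech. 10 (1961), 569--578.
\end{thebibliography}
\end{document}
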